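\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\gf}{{\mathbb{F}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{The Differential Spectrum of Power Mappings\\ with Sparse Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q=p^n$ with $p$ a fixed prime, and let $d$ be a signed sum of boundedly many powers of $p$. Such an exponent is usually too large for Weil's bound to say anything about $x^d$ over $\gf_q$. Suppose that the positions of the powers are not tied to a fraction of $n$ in the way that those of the Welch, Niho and Dobbertin exponents are. We prove that the differential spectrum of $x^d$ is then asymptotically Poisson, apart from bounded exponents and three explicit shapes. For $p=2$ we prove that the only APN mappings in this class are the Gold, Kasami and inverse mappings, as Dobbertin's conjecture predicts. The proofs transfer the point counts to an extension field over which the exponent becomes small. For prime $n$ we also show, with no condition on the positions, that nontrivial exponents of bounded weight have differential uniformity $q^{o(1)}$ and that the associated character sums are at most $q^{1/2+o(1)}$.
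\end{abstract}

\section{Introduction}
Throughout, $p$ is a fixed prime and $\gf_q$ is the field with $q=p^n$ elements. For an integer $d$ we consider the mapping $x^d$ on $\gf_q$, with the convention $0^d=0$. Its derivatives in all nonzero directions are rescalings of
\[D_d(x)=(x+1)^d-x^d .\]

\begin{definition}
Let $N(b)$ be the number of $x\in\gf_q$ with $D_d(x)=b$. The \emph{differential uniformity} of $x^d$ is $\delta=\max_bN(b)$. Its \emph{differential spectrum} is $[\omega_0,\ldots,\omega_\delta]$, where $\omega_i$ counts the $b\in\gf_q$ with $N(b)=i$. The mapping is \emph{almost perfect nonlinear} (APN) if $\delta=2$.
\end{definition}

We write $d\sim e$, and call $d$ and $e$ equivalent, if $d\equiv p^ie\pmod{q-1}$ for some $i$. Equivalent exponents have the same spectrum.

The spectrum measures resistance to differential attacks \cite{Nyberg,BCC}, and it also enters the correlation theory of $m$-sequences \cite{DHKM}. So far it has been computed one family at a time; see for instance \cite{DHKM,BCC,BCC2,Fan}. Our starting point is the work of Yan, Xia, Li, Helleseth, Xiong and Luo \cite{YXLHXL}, who determined it for the exponent $q-3$ studied in \cite{HRS}. For $p\ge5$ their formulas show that the proportions $\omega_i/q$ tend to $\frac38,\frac13,\frac14,0,\frac1{24}$, the distribution of the number of fixed points in $S_4$. Two general questions lie behind such computations. What is the spectrum of a typical exponent, and which exponents have small differential uniformity? For the first, random mappings suggest a Poisson law \cite{DR}. For the second, Dobbertin \cite{Dob} conjectured that Table~\ref{table-1} lists all binary APN exponents, up to equivalence and inversion.

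\begin{table}[h]
\caption{The known APN exponents over $\gf_{2^n}$}\label{table-1}
\centering
\begin{tabular}{|c||c|c|c|}
\hline
Name & $d$ & Condition & Resonance forced\\ \hline
Gold & $2^k+1$ & $\gcd(k,n)=1$ & no\\ \hline
Kasami & $2^{2k}-2^k+1$ & $\gcd(k,n)=1$ & no\\ \hline
Inverse & $-1$ & $n$ odd & no\\ \hline
Welch & $2^k+3$ & $2k=n-1$ & yes\\ \hline
Niho & $2^{2k}+2^k-1$ & $4k=n-1$ or $4k=3n-1$ & yes\\ \hline
Dobbertin & $2^{4k}+2^{3k}+2^{2k}+2^k-1$ & $5k=n$ & yes\\ \hline
\end{tabular}
\end{table}

Since $q-3\sim-2$, the curves that occur in \cite{YXLHXL} have bounded degree. The general results obtained from curves \cite{HM,Zieve,AHV} likewise need the degree to be small compared with $q$. The best known of them is the following.

\begin{theorem}[Hernando and McGuire \cite{HM}]\label{thm-HM}
If $e\ge3$ is odd and $x^e$ is APN over $\gf_{2^n}$ for infinitely many $n$, then $e=2^a+1$ or $e=2^{2a}-2^a+1$ for some $a$.
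\end{theorem}

Weil's bound turns such a theorem into a statement about a given field only for exponents up to about $q^{1/4}$. The exponents in Table~\ref{table-1} can be much larger, but they are all \emph{sparse}: they have the form
\begin{equation}\label{sparse}
d=\sigma_1p^{k_1}+\cdots+\sigma_wp^{k_w},\qquad \sigma_i\in\{1,-1\},
\end{equation}
with bounded \emph{weight} $w$. The \emph{positions} $k_i\ge0$ need not be distinct, and they matter only modulo $n$. The last three rows of the table share the following feature.

\begin{definition}\label{def-res}
Let $H\ge2$. The positions $k_1,\ldots,k_w$ are \emph{$H$-resonant} if
\[v(a_1k_1+\cdots+a_wk_w)=un+c\]
for some integers with $|a_i|\le H$, $|c|\le H$, $2\le v\le H$ and $v\nmid u$.
\end{definition}

If $n\le H$, then all positions are $H$-resonant (take $a_i=0$ and $u=1$). If $n>H$, a resonance has $\sum a_ik_i\neq0$. Hence, for fixed $w$ and $H$, only a proportion $O(1/n)$ of the tuples of positions are $H$-resonant. In a family $d=P(p^k)$ with $P\in\Z[T]$, the number of resonant residues $k$ is bounded independently of $n$.

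In this paper we address both questions for sparse exponents of any size.
\begin{itemize}
\item For non-resonant positions, the differential spectrum is asymptotically Poisson unless $d$ is equivalent to a bounded integer or has one of three explicit shapes. Its moments are determined up to an error $q^{1/2+\epsilon}$ (Theorem~\ref{thm-poisson}).
\item For non-resonant positions, Dobbertin's conjecture holds in every fixed weight (Theorem~\ref{thm-apn}).
\item For prime $n$ and arbitrary positions, the differential uniformity is $q^{o(1)}$ and character sums are at most $q^{1/2+o(1)}$, outside the trivial cases (Theorem~\ref{thm-prime}).
\end{itemize}

The closest earlier work is that of Cheng and Hu \cite{CH}, who found all APN members of the family $x^{2^k-1}$, for all $k$ and $n$. They use a short congruence between $k$ and $n$ to express a count as the number of fixed points of a root of the Frobenius map, bound the Betti numbers, and show that most weights cancel. Lemma~\ref{lem-unfold} below is a general form of that construction, which has antecedents in \cite{Wan,Bandman}, and Lemma~\ref{lem-CH} is their cancellation principle. To obtain their main term, Cheng and Hu prove that a variety of large dimension is connected, using the linearized polynomials peculiar to $2^k-1$. Our new step identifies the main term for an arbitrary sparse exponent without studying that variety. We compare the count over $\gf_q$ with counts over extension fields where the exponent becomes small and the theory of curves applies (Lemma~\ref{lem-transfer} and Theorem~\ref{thm-moment}). General upper and lower bounds for systems involving $x^{p^k}$ were given by Hils, Hrushovski, Ye and Zou \cite{HHYZ}; here we need asymptotic formulas, with $k$ comparable to $n$.

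Section~\ref{sec2} sets up the counting method, and Section~\ref{sec3} applies it to the moments of the spectrum. Section~\ref{sec4} studies the curves that give the main terms. The main theorems are proved in Section~\ref{sec5}, and Section~\ref{sec6} describes what remains open.

\section{Twisted systems and roots of the Frobenius map}\label{sec2}
We begin with an elementary lemma. It converts an estimate for large $m$, with an arbitrary implied constant, into an explicit estimate at $m=1$. A \emph{reduced class} is a set $\{m\ge1: m\equiv m_0 \pmod M\}$ with $\gcd(m_0,M)=1$.

\begin{lemma}\label{lem-transfer}
Let $S_m=\sum_\alpha\nu_\alpha\alpha^m$ be a finite sum with $\alpha\in\mathbb{C}^*$, $\nu_\alpha\in\Z$ and $\sum|\nu_\alpha|\le B$. Let $0<\rho<q$. Suppose that
\[S_m=c_mq^m+O(\rho^m)\]
as $m\to\infty$ in a reduced class $\mathcal P$, where the $c_m$ are bounded integers. Then $|S_1-cq|\le B\rho$ for an integer $c$ that equals $c_m$ for infinitely many $m\in\mathcal P$.
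\end{lemma}
\begin{proof}
Along $\mathcal P$, the sequence $S_m/q^m$ satisfies a monic linear recurrence. If we substitute $c_m$ into this recurrence, the resulting errors tend to $0$ and take finitely many values, so they eventually vanish. Being bounded, $c_m$ is therefore eventually periodic along $\mathcal P$. A reduced class contains a reduced class to any multiple of its modulus. We may thus assume that $c_m=c$ for all large $m\equiv m_0\pmod M$, where $\gcd(m_0,M)=1$.

Write $S_m-cq^m=\sum\nu'_\alpha\alpha^m$, where $\nu'_\alpha=\nu_\alpha$ for $\alpha\ne q$. Grouping the $\alpha$ into cosets of the $M$th roots of unity, with representatives $\gamma$, gives
\[S_m-cq^m=\sum_\gamma P_\gamma(m)\gamma^m,\qquad P_\gamma(m)=\sum_{\zeta^M=1}\nu'_{\gamma\zeta}\,\zeta^m .\]
For $m=m_0+uM$ this is $\sum_\gamma P_\gamma(m_0)\gamma^{m_0}(\gamma^M)^u$, and the $\gamma^M$ are distinct. Since it is $O(\rho^{Mu})$, its generating function in $u$ has no pole of modulus less than $\rho^{-M}$. Hence $P_\gamma(m_0)=0$ whenever $|\gamma|>\rho$. The $\nu'_\alpha$ are integers and $\gcd(m_0,M)=1$, so $P_\gamma(1)$ is a Galois conjugate of $P_\gamma(m_0)$ and vanishes too. The remaining terms of $S_1-cq$ have $|\alpha|\le\rho<q$, and they contribute at most $B\rho$.
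\end{proof}

Fix positions $k_1,\ldots,k_w$ and put $k_0=0$. A \emph{twisted system of complexity $l$} has at most $l$ unknowns $x_a$ and at most $l$ equations. Each equation is a polynomial over $\gf_q$ of degree at most $l$ in the symbols $x_a^{p^{k_i}}$, $0\le i\le w$. A \emph{frame} for the positions is a tuple of integers $(t;\beta_1,\ldots,\beta_w)$ with
\[1\le t\le n,\qquad \gcd(t,n)=1,\qquad \beta_i\equiv tk_i\pmod n .\]
We put $\beta_0=0$ and call $\Lambda=t+\max|\beta_i|$ the \emph{size} of the frame.

For $m$ prime to $t$, the \emph{$m$th lift} of the system is the system over $\gf_{q^m}$ with the same polynomials and with the positions $k_i^{(m)}$ defined by
\begin{equation}\label{lift}
tk_i^{(m)}\equiv\beta_i\pmod{nm}.
\end{equation}
Thus $k_i^{(m)}\equiv k_i\pmod n$, and the first lift is the original system.

\begin{lemma}\label{lem-unfold}
There is a constant $C=C(p,l)$ with the following property. Given a twisted system of complexity $l$ and a frame of size $\Lambda$, there are numbers $\alpha\in\mathbb{C}^*$ and integers $\nu_\alpha$ with $\sum|\nu_\alpha|\le C^\Lambda$ such that, for all $m$ prime to $t$, the $m$th lift has exactly $\sum\nu_\alpha\alpha^m$ solutions over $\gf_{q^m}$.
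\end{lemma}
\begin{proof}
Identify $\mathbb{A}^t(\overline{\gf}_p)$ with the set of sequences $(x_j)_{j\in\Z}$ satisfying $x_{j+t}=x_j^p$, using the coordinates $x_0,\ldots,x_{t-1}$. Take one such sequence $(x_{a,j})_j$ for each unknown. Let $\Phi$ be the shift that replaces each $x_{a,j}$ by $x_{a,j+n}$. It is a morphism, and $\Phi^t$ is the $q$-power Frobenius map. In particular $\Phi$ is finite and is a homeomorphism.

Let $\tau$ be the automorphism of $\gf_q$ with $\tau^t(x)=x^p$. For each equation $f$ of the system and each $j\in\Z$, form an equation $f_j$ by applying $\tau^j$ to the coefficients and replacing $x_a^{p^{k_i}}$ by $x_{a,j+\beta_i}$. Let $X$ be the common zero set of all the $f_j$. Since $\tau^n=1$, the shift $\Phi$ permutes these equations, so $\Phi(X)=X$.

We have $f_{j+t}=f_j^p$. With $\beta=\max|\beta_i|$, the set $X$ is therefore defined by the $f_j$ with $\beta\le j<\beta+t$. These are at most $lt$ polynomials over $\gf_q$, of degree at most $lp^{1+2\beta/t}$, in at most $lt$ coordinates. By Katz \cite[Theorem 12]{Katz}, a subvariety of $\mathbb{A}^N$ defined by $r$ equations of degree at most $\Delta$ has compactly supported $\ell$-adic Betti numbers of sum at most $3(2+\Delta)^{N+r}$. Hence
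\begin{equation}\label{betti}
\sum_i\dim H^i_c(X,\mathbb{Q}_\ell)\le3\big(2+lp^{1+2\beta/t}\big)^{2lt}\le C^\Lambda .
\end{equation}

Next we claim that, for all $m\ge1$,
\begin{equation}\label{trace}
|\{x\in X:\Phi^m(x)=x\}|=\sum_i(-1)^i\operatorname{tr}\big(\Phi^m\mid H^i_c(X,\mathbb{Q}_\ell)\big).
\end{equation}
As $nm\ge t$, each coordinate of $\Phi^m$ is the $p^u$th power of a coordinate, with $u\ge1$. So $\Phi^m$ extends to the ambient product of projective lines. There it has finitely many fixed points, and at each of them it pulls the maximal ideal back into its square. Apply the Lefschetz--Verdier formula to the constant sheaf on $X$, extended by zero. At such a contracting fixed point, the local term is the trace on the stalk \cite[Sections 2.2 and 2.4]{Var}. This trace is $1$ on $X$ and $0$ elsewhere, which proves \eqref{trace}.

Finally let $\gcd(m,t)=1$, and let $\tau_m$ be the automorphism of $\gf_{q^m}$ with $\tau_m^t(x)=x^p$. It extends $\tau$. The sequences fixed by $\Phi^m$ are exactly those with $x_{a,j}=\tau_m^j(x_a)$ for some $x_a\in\gf_{q^m}$. On these, $f_j=\tau_m^j(f_0)$, and $f_0=0$ is the lifted equation by \eqref{lift}. So the left side of \eqref{trace} counts the solutions of the $m$th lift. We take for $\alpha$ the eigenvalues of $\Phi$, with their signed multiplicities $\nu_\alpha$.
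\end{proof}

We call $(X,\Phi)$ the \emph{unfolding} of the system. Its first use is a bound for the number of roots of one equation.

\begin{lemma}\label{lem-zeros}
Consider a twisted system of complexity $l$ in one unknown, with a frame of size $\Lambda$. If some element of $\gf_q$ is not a solution, then there are at most $C^\Lambda$ solutions in $\gf_q$.
\end{lemma}
\begin{proof}
Here $X$ is a proper closed subset of $\mathbb{A}^t$. Let $\Sigma$ be the set of points of $X$ fixed by $\Phi^m$ for some $m$ prime to $t$. The map $\Phi$ preserves $\Sigma$, so it permutes the irreducible components of the Zariski closure of $\Sigma$. Each component $Y$ contains a point of $\Sigma$ lying on no other component. Hence $\Phi^m(Y)=Y$ for some $m$ prime to $t$.

The $t$th power of $\Phi^m|_Y$ is the $q^m$-power Frobenius map of $Y$, so
\[(\deg\Phi^m|_Y)^t=p^{nm\dim Y}.\]
Since $\gcd(nm,t)=1$, it follows that $t$ divides $\dim Y$. As $\dim Y<t$, the component $Y$ is a point. Thus $\Sigma$ is finite, and the lifts have boundedly many solutions. Now apply Lemma~\ref{lem-transfer} with $c_m=0$ and $\rho=1$.
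\end{proof}

\begin{corollary}\label{cor-delta}
Let $d$ be as in \eqref{sparse}, with $d\not\sim0$ and $d\not\sim1$. If its positions have a frame of size $\Lambda$, then $\delta\le C_1^\Lambda$, where $C_1=C_1(p,w)$.
\end{corollary}
\begin{proof}
For $x\ne0,-1$, clearing denominators turns $D_d(x)=b$ into a twisted equation of complexity $2w$. Suppose that all these $x$ satisfy it, and choose $d'\equiv d\pmod{q-1}$ with $1\le d'\le q-2$. The polynomial $D_{d'}(x)-b$ has degree at most $q-3$ and has $q-2$ roots, so it is zero. Then $d'$ is a power of $p$, which was excluded. Hence Lemma~\ref{lem-zeros} applies.
\end{proof}

\section{The number of solutions to the derivative system}\label{sec3}
For $j\ge2$, let $M_j$ be the number of solutions in $\gf_q^j$ of
\begin{equation}\label{system}
D_d(x_1)=D_d(x_2)=\cdots=D_d(x_j),\qquad x_a\notin\{0,-1\}.
\end{equation}
To evaluate $M_j$, we need a small frame whose lifted positions are also small. The absence of resonance provides one.

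\begin{lemma}\label{lem-frames}
For every $w$ and $0<\eta<1$ there is an $H_0$ with the following property. If $k_1,\ldots,k_w$ are not $H_0$-resonant, then they have a frame of size at most $\eta n$ with
\begin{equation}\label{goodframe}
\beta_i=tu_i+b_i,\qquad u_i,b_i\in\Z,\qquad |u_i|\le H_0,\qquad |b_i|\le\eta t .
\end{equation}
Moreover, there are two such frames, with the same $u_i$, whose numbers $b_i$ and $b_i^*$ are in opposite order: $b_i<b_j$ if and only if $b_i^*>b_j^*$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples $(n;k_1,\ldots,k_w)$ with $H_0\to\infty$, and hence with $n\to\infty$. Each one defines a homomorphism $\Z^{w+1}\to\Z/n\Z$ sending the basis vectors $\mathbf e_0,\ldots,\mathbf e_w$ to $1,k_1,\ldots,k_w$. After passing to a subsequence, every vector is either eventually in the kernel or eventually outside it. Let $\Gamma$ be the quotient of $\Z^{w+1}$ by the subgroup of vectors of the first kind. That subgroup is finitely generated, so the homomorphisms eventually factor through maps $\theta:\Gamma\to\Z/n\Z$. The class $\phi$ of $\mathbf e_0$ has infinite order.

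We claim that $\Gamma/\Z\phi$ is torsion-free. Suppose that $v\gamma=c\phi$ with $v\ge2$, where $\gamma$ is the class of $\sum_{i\ge1}a_i\mathbf e_i$. Put $\kappa=\sum a_ik_i$. Eventually $v\kappa=un+c$, and $v\mid u$ because there is no resonance. Then $v\mid c$ and $\kappa\equiv c/v\pmod n$, so $\gamma=(c/v)\phi$. This proves the claim. Therefore $\Gamma=\Z\phi\oplus\Gamma_0$ with $\Gamma_0$ free. Write the class of $\mathbf e_i$ as $u_i\phi+\gamma_i$ with $\gamma_i\in\Gamma_0$.

Each unit $t$ modulo $n$ gives a point $\gamma\mapsto t\theta(\gamma)/n$ of the torus $\operatorname{Hom}(\Gamma,\mathbb{R}/\Z)$. For $\gamma\ne0$, the order $o$ of $\theta(\gamma)$ tends to infinity, since $\Gamma$ is torsion-free. The mean of $\exp(2\pi\sqrt{-1}\,t\theta(\gamma)/n)$ over the units is a normalized Ramanujan sum, of absolute value at most $1/\varphi(o)$. By Weyl's criterion these points become equidistributed. In particular, every point of the torus is a limit of them.

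Choose $\lambda\in\operatorname{Hom}(\Gamma,\mathbb{R})$, injective on $\Gamma_0$, with
\[\lambda(\phi)=\frac{\eta}{2(2+\max|u_i|)},\qquad |\lambda(\gamma_i)|<\eta\lambda(\phi).\]
Choose units $t\in[1,n]$ whose points tend to $\lambda$ modulo $1$, and let $b_i$ be the residue of $t\theta(\gamma_i)$ of least absolute value. Then $t/n\to\lambda(\phi)$, $b_i/n\to\lambda(\gamma_i)$ and $tk_i\equiv tu_i+b_i\pmod n$. Eventually this is a frame of size at most $\eta n$ satisfying \eqref{goodframe}. Since $\gamma_i=\gamma_j$ implies $b_i=b_j$, the $b_i$ are eventually ordered exactly as the $\lambda(\gamma_i)$ are. Changing the sign of $\lambda$ on $\Gamma_0$ gives the second frame. This contradicts the choice of the sequence.
\end{proof}

Let $d\not\sim0,1$ be as in \eqref{sparse}, and fix a frame as in Lemma~\ref{lem-frames}. Let $\mathcal P$ be the reduced class of those $m$ with $nm\equiv-1\pmod t$. For $m\in\mathcal P$ put $s=(nm+1)/t$. Since $st\equiv1\pmod{nm}$, we may take $k_i^{(m)}=u_i+sb_i$. The lifted exponent is thus $R(p^s)$, read modulo $q^m-1$, where
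\begin{equation}\label{defR}
R(T)=\sum_{i=1}^w\sigma_ip^{u_i}T^{b_i}\in\Z[1/p][T,T^{-1}].
\end{equation}
As $R(p^s)\equiv d\pmod{q-1}$, this number is nonzero. Write it as a power of $p$ times an integer $e_m$ prime to $p$, and call $e_m$ a \emph{model} of $d$. Because $|sb_i|\le\eta(nm+1)$, we have
\begin{equation}\label{model}
e_m\sim d\ \text{ over }\gf_q,\qquad |e_m|=O(q^{2\eta m})\quad(m\to\infty).
\end{equation}
So $e_m$ is a small exponent for the field $\gf_{q^m}$, however large $d$ is for $\gf_q$.

For an integer $e\neq1$ prime to $p$, let $\mathcal C_j(e)$ be the curve over $\gf_p$ defined by \eqref{system} with $e$ in place of $d$. By its \emph{components} we mean its irreducible components over $\overline{\gf}_p$.

\begin{theorem}\label{thm-moment}
With the notation above, suppose that $\eta<1/(8j)$. Then there is an integer $c$ such that
\[|M_j-cq|\le q^{1/2+K\eta},\qquad K=K(p,w,j),\]
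and such that, for infinitely many $m\in\mathcal P$, exactly $c$ components of $\mathcal C_j(e_m)$ are defined over $\gf_{q^m}$.
\end{theorem}
\begin{proof}
Introduce unknowns for $1/x_a$ and $1/(x_a+1)$. Then \eqref{system} becomes a twisted system whose complexity depends only on $w$ and $j$. For $m\in\mathcal P$, its $m$th lift has $S_m=|\mathcal C_j(e_m)(\gf_{q^m})|$ solutions.

A reduced curve of degree $\Delta$ over $\gf_Q$, with $c$ components defined over $\gf_Q$, has $cQ+O(\Delta^2\sqrt Q)$ rational points. This follows from Weil's bound for singular curves \cite{AP} and B\'ezout's theorem. The closure of $\mathcal C_j(e)$ has degree $\Delta\le(4|e|)^{j}$ and has $O(j\Delta)$ additional points. By \eqref{model},
\[S_m=c_mq^m+O(\rho^m),\qquad \rho=q^{1/2+4j\eta}<q,\]
where $c_m$ counts the components of $\mathcal C_j(e_m)$ defined over $\gf_{q^m}$.

The lifted positions have the same frame as the original ones. Corollary~\ref{cor-delta}, applied over $\gf_{q^m}$, therefore gives $S_m\le C_1^{j\Lambda}q^m$. So the $c_m$ are bounded. By Lemmas~\ref{lem-transfer} and~\ref{lem-unfold}, $|M_j-cq|\le C^{\eta n}\rho$ for an integer $c$ of the required kind.
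\end{proof}

\section{The monodromy group of the derivative}\label{sec4}
In this section $e$ is an integer prime to $p$ with $|e|\ge2$. The rational function $D_e$ is separable. Its degree is $e-1$ if $e>0$ and $2|e|$ if $e<0$. Let $\Omega$ be the set of roots of $D_e(x)=y$, with $y$ transcendental, and let $G$ be their Galois group over $\overline{\gf}_p(y)$. The components of $\mathcal C_j(e)$ correspond to the orbits of $G$ on $\Omega^j$.

If $e$ is odd, then $D_e(-1-x)=D_e(x)$, so $G$ permutes the \emph{pairs} $\{x,-1-x\}$. Let $\bar G$ be the group induced on the pairs, and let $L=|\Omega|/2$ be its degree. If $e$ is even, put $\bar G=G$ and $L=|\Omega|$.

Define $\mu_j$ to be $\sum_kS(j,k)$ for even $e$ and $\sum_kS(j,k)2^{j-k}$ for odd $e$, where $S(j,k)$ is a Stirling number of the second kind. For $j\le L$, this is the number of orbits on $\Omega^j$ of $S_L$ or of $C_2\wr S_L$, respectively. In particular $\mu_2=2$ for even $e$ and $\mu_2=3$ for odd $e$.

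\begin{lemma}\label{lem-two}
The curve $\mathcal C_2(e)$ has exactly $\mu_2$ components in each of the following cases:

\noindent ({\rm i}) $e\le-2$;

\noindent ({\rm ii}) $e>7$, and $e$ is not of the form $p^a+1$, $(p^a+1)/2$ or $(p^{ab}+1)/(p^a+1)$ with $a>0$ and $b$ odd.
\end{lemma}
\begin{proof}
(i) Put $f=-e$. The function $D_e=(x^f-(x+1)^f)/(x^2+x)^f$ has $f-1$ simple zeros and a zero of order $f+1$ at infinity. So an inertia group $I$ over $y=0$ is transitive on a set $J$ of $f+1$ roots and fixes the others. We use Jordan's theorem \cite[Section 7.4]{DM}: a primitive group is $2$-transitive if it has a subgroup that is transitive on a proper subset of at least two points and fixes all other points.

Let $f$ be even. A block containing a point outside $J$ is stable under $I$. If it also meets $J$, it contains more than half of $\Omega$ and so equals $\Omega$. Hence $J$ is a union of blocks in any proper block system. Since $\gcd(f+1,2f)=1$, the group $G$ is primitive, and therefore $2$-transitive.

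Let $f$ be odd. Then $J$ is a union of $(f+1)/2$ of the $f$ pairs, and the same argument shows that $\bar G$ is $2$-transitive. Take $x\in\Omega\setminus J$. Its stabilizer $G_x$ has index $2$ in the stabilizer of its pair. So on the other $f-1$ pairs, $G_x$ has one orbit or two orbits of equal size. As $I\subseteq G_x$, there is only one. The $G_x$-orbit in $\Omega$ that contains $J$ is a union of pairs, so it contains all roots outside the pair of $x$. Thus $G$ has three orbits on $\Omega^2$.

(ii) Let $\psi$ be the canonical additive character of $\gf_Q$, and put $W(a,b)=\sum_x\psi(bx^e+ax)$. Under our hypotheses, the local system attached to $a\mapsto W(a,1)$ has geometric monodromy group $\mathrm{SL}_{e-1}$ for even $e$ and $\mathrm{Sp}_{e-1}$ for odd $e$. This is due to Rojas-Le\'on \cite{RL} and to Katz and Tiep \cite[Theorems 10.2.4 and 10.2.6]{KT}; see also \cite[Section 1]{GR}. By rescaling $x$ over $\overline{\gf}_p$, the same holds for each fixed $b\ne0$.

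The tensor square of the standard representation is a sum of $\mu_2$ distinct irreducible representations. By Deligne's theorem \cite{Del}, it follows that $\sum_a|W(a,b)|^4=(\mu_2+O_e(Q^{-1/2}))Q^3$ for $b\neq0$. On the other hand, orthogonality gives
\[\sum_{b\ne0}\sum_a|W(a,b)|^4=Q^2(Q-1)\,\big|\{(x_1,x_2)\in\gf_Q^2:D_e(x_1)=D_e(x_2)\}\big| .\]
So the curve has $(\mu_2+o(1))Q$ points as $Q\to\infty$, and it has $\mu_2$ components.
\end{proof}

To pass from $j=2$ to all $j$, we need $D_e$ to have many critical values. The next lemma is a standard sum-product argument, in the style of \cite{BKT}.

\begin{lemma}\label{lem-sumprod}
Let $U\subset\overline{\gf}_p^{\,*}$ be a subgroup of order $h>18^6$. If the elements $\zeta-1$, for $\zeta\in U\setminus\{1\}$, lie in at most $17$ cosets of $U$, then $\ell h=p^a-1$ for some integers $a$ and $1\le\ell\le289$.
\end{lemma}
\begin{proof}
The nonzero elements of $U-U$ lie in at most $17$ cosets, so $|U-U|\le18h$. The Pl\"unnecke--Ruzsa inequality \cite[Section 6.5]{TV} gives $|3U-3U|\le18^6h<h^2$, where $3U=U+U+U$. Let $\Xi$ be the set of quotients $(u_1-u_2)/(u_3-u_4)$ with $u_i\in U$ and $u_3\ne u_4$. It consists of $0$ and at most $289$ cosets of $U$.

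If $\xi\notin\Xi$, then $|U+\xi U|=h^2$. For $\xi=1+(u_1-u_2)/(u_3-u_4)$, however, we have $(u_3-u_4)(U+\xi U)\subseteq3U-3U$. Hence $1+\Xi\subseteq\Xi$, and so $U+\Xi\subseteq\Xi$. Thus $\Xi$ contains all sums of elements of $U$. These sums form a field, in whose multiplicative group $U$ has index at most $289$.
\end{proof}

\begin{theorem}\label{thm-mono}
Let $e$ be as in Lemma~\ref{lem-two}, and write $|e-1|=p^vh$ with $p\nmid h$. Suppose that $h>18^6$ and that $\ell h+1$ is not a power of $p$ for any $1\le\ell\le289$. Then, for $j\le L-2$, the curve $\mathcal C_j(e)$ has exactly $\mu_j$ components, and all of them are defined over $\gf_p$.
\end{theorem}
\begin{proof}
Let $U$ be the group of $h$th roots of unity. We have
\[D_e'(x)=e\,x^{e-1}\big((1+1/x)^{e-1}-1\big).\]
So the ramified points over values other than $0$ and $\infty$ are the points $x=1/(\zeta-1)$ with $\zeta\in U\setminus\{1\}$. At each of them $D_e'$ vanishes to order $p^v$, so the ramification index is at most $p^v+1$. These indices add up to at most $2|e-1|\le2|\Omega|$.

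The value of $D_e$ at $1/(\zeta-1)$ is $(\zeta-1)^{1-e}$, which determines the coset $(\zeta-1)U$. By Lemma~\ref{lem-sumprod} there are at least $18$ such values. For odd $p$, discard $D_e(-1/2)$. Over one of the remaining values, the ramified points have total index at most $2|\Omega|/17$. An inertia group over this value moves at most $2|\Omega|/17$ roots. Its image in $\bar G$ is nontrivial, because the quotient map $x\mapsto x^2+x$, which is relevant for odd $e$, is unramified at the points concerned. Thus $\bar G$ has a nonidentity element moving at most $2L/17<L/8$ points.

By Bochert's theorem \cite[Section 5.4]{DM}, a $2$-transitive group of degree $L$ with such an element contains $A_L$. By Lemma~\ref{lem-two} this applies to $\bar G$. For even $e$, the group $G$ therefore has the same orbits on $\Omega^j$ as $S_L$.

Let $e$ be odd. The kernel $V$ of $G\to\bar G$ is a subspace of $\gf_2^L$ stable under $A_L$. Suppose that $V$ contains only constant vectors. For $g\in G$ stabilizing two pairs $a$ and $b$, let $\chi_{ab}(g)\in\gf_2$ count how many of these two pairs have their points interchanged by $g$. This homomorphism vanishes on $V$, and it is nonzero by Lemma~\ref{lem-two}. It factors through $A_{L-2}$ or $S_{L-2}$, so $\bar G=S_L$ and $\chi_{ab}(g)$ is the parity of the image of $g$. An element with odd image that stabilizes the pairs $1,2,3$ then gives $0=\chi_{12}+\chi_{13}+\chi_{23}=1$, a contradiction.

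So $V$ contains a nonconstant vector. Adding its image under a suitable $3$-cycle gives a vector of weight two, and hence $V$ contains all vectors of even weight. It follows that $G$ has the same orbits on $\Omega^j$ as $C_2\wr S_L$.

Finally, the Galois group over $\gf_p(y)$ also lies in $S_L$ or $C_2\wr S_L$, respectively. It therefore preserves each orbit, so each component is defined over $\gf_p$.
\end{proof}

\section{The differential spectrum of sparse power mappings}\label{sec5}

\subsection{The Poisson law}
If $p$ is odd and $d$ is even, put $\pi_i=\exp(-1)/i!$. In all other cases put
\[\pi_{2i}=\frac{\exp(-1/2)}{2^i\,i!},\qquad \pi_{2i+1}=0 .\]
The models of $d$ are even in the first case and odd in the others. In each case $\sum_ii^j\pi_i$ is the number $\mu_j$ of Section~\ref{sec4}.

\begin{theorem}\label{thm-poisson}
For every prime $p$, weight $w$ and $\epsilon>0$ there is an $H$ with the following property. Let $q=p^n$, and let $d$ be as in \eqref{sparse} with positions that are not $H$-resonant. Then at least one of the following holds:

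\noindent ({\rm i}) $d\sim e$ for an integer $e$ with $|e|\le H$;

\noindent ({\rm ii}) for some $a,b\ge0$ and $r\le3w$, the exponent $d$ is equivalent to
\[1+p^a,\qquad 1+p^a-p^b\qquad\text{or}\qquad 1-p^a+p^{2a}-\cdots+p^{2ra};\]

\noindent ({\rm iii}) the differential spectrum of $x^d$ over $\gf_q$ satisfies
\[\sum_{i\ge0}\Big|\frac{\omega_i}{q}-\pi_i\Big|\le\epsilon\qquad\text{and}\qquad\Big|\sum_{i\ge0}i^j\omega_i-\mu_jq\Big|\le q^{1/2+\epsilon}\quad(1\le j\le1/\epsilon).\]
\end{theorem}
\begin{proof}
Recall that $n>H$, so we may take $q$ as large as we wish. The distribution $(\pi_i)$ is determined by its moments. By the method of moments, the first inequality of (iii) follows from the second one for a smaller $\epsilon$. It therefore suffices to prove the second, which is trivial for $j=1$.

Assume that (i) and (ii) fail. Take $\eta$ small in terms of $p,w,\epsilon$, let $H_0$ be given by Lemma~\ref{lem-frames}, and let $H\ge wp^{2H_0}$. Let $r_0,\ldots,r_g$ be the nonzero coefficients of the polynomial $R$ in \eqref{defR}, in order of increasing degree. Since (i) fails, $R$ has at least two terms. Since (ii) fails, it is not the case that $g=1$ and both $r_0$ and $r_1$ are powers of $p$. Passing to the second frame of Lemma~\ref{lem-frames} reverses the list of coefficients. So we may assume that $g\ge2$ or that $r_0$ is not a power of $p$.

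Write $r_0=p^uz$ with $z$ an integer prime to $p$. For large $m\in\mathcal P$ we have
\[e_m=z+\sum_{i=1}^g p^{-u}r_i\,p^{sf_i}\]
with fixed integers $0<f_1<\cdots<f_g$. Thus $|e_m|\to\infty$, while $e_m\to z$ in $\Z_p$. By our choice of frame, $e_m-1$ is also the value at $p^s$ of a fixed polynomial with at least two terms. For the same reason, the prime-to-$p$ part $h_m$ of $|e_m-1|$ tends to infinity and converges in $\Z_p$ to a rational integer $z'$.

We check that $e_m$ satisfies the hypotheses of Theorem~\ref{thm-mono} for all large $m\in\mathcal P$, using $e_m\sim d$.
\begin{itemize}
\item The equality $e_m=p^a+1$ would give (ii).
\item If $e_m=(p^a+1)/2$ for infinitely many $m$, the $p$-adic limit gives $2z=1$, which is impossible.
\item Suppose that $e_m=(p^{(2r+1)a}+1)/(p^a+1)=1+(p^a-1)(p^a+p^{3a}+\cdots+p^{(2r-1)a})$. This number has at least $r$ changes between consecutive base-$p$ digits. Adding or subtracting a power of $p$ creates at most three such changes in a $p$-adic number, so $r\le3w$. This would give (ii).
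\item If $\ell h_m+1$ is a power of $p$ for a fixed $\ell$ and infinitely many $m$, then $\ell z'=-1$, so $\ell=1$. Then $e_m=1\pm p^v(p^a-1)$, which would give (ii).
\end{itemize}

By Theorems~\ref{thm-mono} and~\ref{thm-moment}, $|M_j-\mu_jq|\le q^{1/2+K\eta}$ for $2\le j\le1/\epsilon$. The sum $\sum_ii^j\omega_i=\sum_bN(b)^j$ differs from $M_j$ only through the values $b=D_d(0)$ and $b=D_d(-1)$. By Corollary~\ref{cor-delta}, the difference is at most $2C_1^{j\eta n}$. For small $\eta$ and large $q$ we obtain (iii).
\end{proof}

Case (i) contains the exponent $q-3$ of \cite{YXLHXL}. Case (ii) contains the Gold and Kasami exponents and the exponents $2^k-1=1+2^k-2$ of \cite{BCC2,CH}.

\begin{corollary}\label{cor-low}
For all $p$, $w$ and $\delta_0$ there is an $H$ such that every exponent \eqref{sparse} with $\delta\le\delta_0$, whose positions are not $H$-resonant, satisfies {\rm(i)} or {\rm(ii)} of Theorem~\ref{thm-poisson}. If $p$ is odd and $\delta\le2$, it satisfies {\rm(i)} or $d\sim1+p^a$.
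\end{corollary}
\begin{proof}
Take $\epsilon$ smaller than both possible values of $\pi_{2\delta_0}$. Then (iii) gives $\omega_{2\delta_0}>0$, which proves the first claim. The last two shapes in (ii) are congruent to $1$ modulo $p-1$. For them $D_d=1$ on $\gf_p$, so $\delta\ge p$.
\end{proof}

\begin{example}
Fix $l\ge3$ and consider the binary exponents $d=1+2^k+\cdots+2^{(l-1)k}$, which were studied in \cite{KNS} as candidates for new APN mappings. Discard the boundedly many residues $k$ for which the positions are $H$-resonant or two of them are within cyclic distance $H$. The cyclic binary word of $d$ then has $l$ widely separated ones, so (i) fails. The words of $1+2^a$ and $1+2^a-2^b$ have at most two runs of ones. For the third shape in (ii), the word of $(1+2^a)d$ would have at most two ones, whereas here it has at least $l$. Hence (iii) holds. So, for every $n$ and all but boundedly many $k$, the proportions $\omega_0/q,\ \omega_2/q,\ \omega_4/q$ are within $\epsilon$ of $0.6065\ldots,\ 0.3032\ldots,\ 0.0758\ldots$.
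\end{example}

\subsection{APN exponents in characteristic two}
Here there is no exception for bounded exponents or for special shapes.

\begin{theorem}\label{thm-apn}
For every $w$ there is an $H$ with the following property. Let $d=\pm2^{k_1}\pm\cdots\pm2^{k_w}$, with positions that are not $H$-resonant. If $x^d$ is APN over $\gf_{2^n}$, then
\[d\sim2^a+1,\qquad d\sim2^{2a}-2^a+1\qquad\text{or}\qquad d\sim-1 .\]
\end{theorem}
\begin{proof}
Choose $\eta<1/16$ with $K\eta\le1/4$ in Theorem~\ref{thm-moment} for $j=2$, and take $H=H_0$ from Lemma~\ref{lem-frames}. Suppose that $x^d$ is APN and that $d$ is of none of the three kinds. Then $d\not\sim0,1$. By \eqref{model}, every model $e=e_m$ is odd, has $|e|\ge3$, and is neither a Gold nor a Kasami number.

We claim that $\mathcal C_2(e)$ has a component defined over $\gf_2$ besides the lines $x_2=x_1$ and $x_2=x_1+1$. For $e<0$ there is exactly one further component by Lemma~\ref{lem-two}(i), so it is defined over $\gf_2$. Let $e>0$, and suppose that the claim is false. For a large prime $n'$, a solution of $D_e(x_1)=D_e(x_2)$ over $\gf_{2^{n'}}$ off the two lines would lie on two conjugate components. It would thus belong to a fixed finite set, and so be defined over $\gf_2$. But all points over $\gf_2$ lie on the two lines. Hence $x^e$ is APN over $\gf_{2^{n'}}$ for all large primes $n'$, contrary to Theorem~\ref{thm-HM}.

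Theorem~\ref{thm-moment} now gives $M_2\ge3q-q^{3/4}>2q$. For an APN mapping, however, $M_2\le\sum_bN(b)^2\le2q$.
\end{proof}

The count of resonant residues after Definition~\ref{def-res} gives the following consequence.

\begin{corollary}
Let $P\in\Z[T]$. The number of residues $k$ modulo $n$ for which $P(2^k)$ is an APN exponent over $\gf_{2^n}$, not equivalent to a Gold, Kasami or inverse exponent, is bounded independently of $n$.
\end{corollary}

\subsection{Arbitrary positions in prime degree}
When $n$ is prime, small frames exist for resonant positions as well. We combine them with the following principle of Cheng and Hu \cite[Theorem 2.7]{CH}. They state it over $\gf_2$, so we include a proof in our setting.

\begin{lemma}\label{lem-CH}
Let $(X,\Phi)$ be an unfolding of pure dimension $t$, and let $B$ be the sum of its Betti numbers. If $\Phi$ stabilizes exactly $c$ components of $X$, then the system has $cq+E$ solutions over $\gf_q$, where $|E|\le B\sqrt q$.
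\end{lemma}
\begin{proof}
Since $\Phi^t$ is the Frobenius map, each eigenvalue $\alpha$ of $\Phi$ on $H^i_c$ is algebraic, and all its conjugates satisfy $|\alpha|^2=q^{v/t}$ for one integer $v\le i$ \cite{Del}. The sums \eqref{trace} are integers for all $m\geq1$, so the signed multiplicities $\nu_\alpha$ are Galois invariant. Hence the sums $A_v=\sum\nu_\alpha\alpha$ and $A_v'=\sum\nu_\alpha\alpha^{-1}$, over the eigenvalues with a given $v$, are rational. Complex conjugation gives $A_v=q^{v/t}A_v'$. As $\gcd(n,t)=1$, this forces $A_v=0$ unless $t\mid v$.

The value $v=2t$ comes exactly from $H^{2t}_c$. Its contribution is $cq$, because $\Phi$ has degree $q$ on each stable component. The terms with $v\le t$ contribute at most $B\sqrt q$.
\end{proof}

\begin{theorem}\label{thm-prime}
There is a constant $C_2=C_2(p,w)$ such that the following hold for every prime $n$.

\noindent ({\rm i}) If $d$ is as in \eqref{sparse} and $d\not\sim0,1$, then $\delta\le C_2^{\,n^{1-1/w}}$.

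\noindent ({\rm ii}) Let $f(x)=\sum_ra_rx^{d_r}$ with $a_r\in\gf_q$, where the $d_r$ are signed sums of powers of $p$ with $w$ summands in all. Let $\Tr$ be the absolute trace and $\psi$ the canonical additive character of $\gf_q$. If $\Tr f$ is not constant on $\gf_q^*$, then
\[\Big|\sum_{x\in\gf_q^*}\psi(f(x))\Big|\le C_2^{\,n^{1-1/w}}\sqrt q .\]
\end{theorem}
\begin{proof}
Both statements are unaffected by adding the same integer to all positions, so let $k_1=0$. The vectors $(t,\beta_2,\ldots,\beta_w)$ with $\beta_i\equiv tk_i\pmod n$ form a lattice of determinant $n^{w-1}$. By Minkowski's theorem it has a nonzero vector with entries of absolute value at most $n^{1-1/w}<n$. Then $t\ne0$, so we may take $t>0$, and $t$ is prime to $n$. After a further common shift of the positions, we have a frame with all $\beta_i\ge0$ and $\Lambda\le3n^{1-1/w}$. Corollary~\ref{cor-delta} gives (i).

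For (ii), let $a$ run through $p$ elements of $\gf_q$ with distinct traces. The twisted system $xz=1$, $y^p-y=f(x)-a$ has
\[T_a=p\,\big|\{x\in\gf_q^*:\Tr f(x)=\Tr a\}\big|\]
solutions. Since $\beta_i\ge0$, its unfolding is an \'etale $\gf_p^t$-torsor over a torus of dimension $t$. Its components are therefore disjoint and are permuted transitively by $\gf_p^t$. The map $\Phi$ is compatible with this action, up to a cyclic shift of $\gf_p^t$. It thus acts on the set of components as an affine map over $\gf_p$. So the number $c_a$ of stable components is $0$ or a power of $p$, and $c_a=0$ implies $T_a=0$.

By Lemma~\ref{lem-CH} and \eqref{betti}, $|T_a-c_aq|\le B\sqrt q$ with $B=C^\Lambda$. We may assume that $2pB<\sqrt q$, since otherwise the trivial bound suffices. Then $\sum_aT_a=p(q-1)$ gives $\sum_ac_a=p$. As $\Tr f$ is not constant, at least two of the $c_a$ are nonzero. Hence each $c_a$ is less than $p$, and so all of them equal $1$. The character sum equals $p^{-1}\sum_a(T_a-q)\psi(a)$, which has absolute value at most $B\sqrt q$.
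\end{proof}

In particular, for prime $n$, an $m$-sequence and its decimation by any $d\not\sim1$ of bounded weight and prime to $q-1$ have cross-correlation at most $q^{1/2+o(1)}$.

\section{Concluding remarks}\label{sec6}
We have shown that a sparse exponent without resonance behaves like a small exponent over a larger field. This determines its asymptotic differential spectrum outside an explicit list, and in characteristic two it determines when the mapping is APN. Theorem~\ref{thm-poisson} depends on the classification of finite simple groups through \cite{KT}, while Theorems~\ref{thm-apn} and~\ref{thm-prime} do not.

These results do not settle Dobbertin's conjecture in full. They do not cover exponents of unbounded weight, and the proof of Lemma~\ref{lem-frames} gives no explicit value of $H$. For resonant exponents we obtain only the upper bounds of Theorem~\ref{thm-prime}, and the last three rows of Table~\ref{table-1} show that the conclusions of Theorems~\ref{thm-poisson} and~\ref{thm-apn} can fail there. By Theorem~\ref{thm-apn}, any new infinite family of binary APN exponents of bounded weight must be resonant.

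\begin{thebibliography}{99}

\bibitem{AHV} Y. Aubry, F. Herbaut, and J. F. Voloch, ``Maximal differential uniformity polynomials,'' \emph{Acta Arith.}, vol. 188, pp. 345--366, 2019.

\bibitem{AP} Y. Aubry and M. Perret, ``A Weil theorem for singular curves,'' in \emph{Arithmetic, Geometry and Coding Theory (Luminy, 1993)}, de Gruyter, 1996, pp. 1--7.

\bibitem{Bandman} T. Bandman, G.-M. Greuel, F. Grunewald, B. Kunyavski\u{\i}, G. Pfister, and E. Plotkin, ``Identities for finite solvable groups and equations in finite simple groups,'' \emph{Compos. Math.}, vol. 142, pp. 734--764, 2006.

\bibitem{BCC} C. Blondeau, A. Canteaut, and P. Charpin, ``Differential properties of power functions,'' \emph{Int. J. Inf. Coding Theory}, vol. 1, pp. 149--170, 2010.

\bibitem{BCC2} C. Blondeau, A. Canteaut, and P. Charpin, ``Differential properties of $x\mapsto x^{2^t-1}$,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, pp. 8127--8137, 2011.

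\bibitem{BKT} J. Bourgain, N. H. Katz, and T. Tao, ``A sum-product estimate in finite fields, and applications,'' \emph{Geom. Funct. Anal.}, vol. 14, pp. 27--57, 2004.

\bibitem{CH} K. Cheng and J. Hu, ``On the APN property of $x^{2^t-1}$ over $\gf_{2^n}$,'' arXiv:2612.01066, 2026.

\bibitem{DR} J. Daemen and V. Rijmen, ``Probability distributions of correlation and differentials in block ciphers,'' \emph{J. Math. Cryptol.}, vol. 1, pp. 221--242, 2007.

\bibitem{Del} P. Deligne, ``La conjecture de Weil. II,'' \emph{Publ. Math. IH\'ES}, vol. 52, pp. 137--252, 1980.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}. Springer, 1996.

\bibitem{Dob} H. Dobbertin, ``Almost perfect nonlinear power functions on $GF(2^n)$: a new case for $n$ divisible by $5$,'' in \emph{Finite Fields and Applications (Augsburg, 1999)}, Springer, 2001, pp. 113--121.

\bibitem{DHKM} H. Dobbertin, T. Helleseth, P. V. Kumar, and H. Martinsen, ``Ternary $m$-sequences with three-valued cross-correlation function: new decimations of Welch and Niho type,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, pp. 1473--1481, 2001.

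\bibitem{Fan} X. Fan, ``Exact differential spectra for five families of power functions,'' arXiv:2611.26174, 2026.

\bibitem{GR} F. Garc\'ia-Cort\'es and A. Rojas-Le\'on, ``Finite monodromy of some two-parameter families of exponential sums,'' arXiv:2406.10385, 2024.

\bibitem{HRS} T. Helleseth, C. Rong, and D. Sandberg, ``New families of almost perfect nonlinear power mappings,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, pp. 474--485, 1999.

\bibitem{HM} F. Hernando and G. McGuire, ``Proof of a conjecture on the sequence of exceptional numbers, classifying cyclic codes and APN functions,'' \emph{J. Algebra}, vol. 343, pp. 78--92, 2011.

\bibitem{HHYZ} M. Hils, E. Hrushovski, J. Ye, and T. Zou, ``Lang--Weil type estimates in finite difference fields,'' arXiv:2406.00880, 2024.

\bibitem{KNS} N. Kaleyski, K. Nesheim, and P. St\u{a}nic\u{a}, ``An infinite family of 0-APN monomials with two parameters,'' arXiv:2211.13485, 2022.

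\bibitem{Katz} N. M. Katz, ``Sums of Betti numbers in arbitrary characteristic,'' \emph{Finite Fields Appl.}, vol. 7, pp. 29--44, 2001.

\bibitem{KT} N. M. Katz and P. H. Tiep, \emph{Exponential Sums, Hypergeometric Sheaves, and Monodromy Groups}. Princeton Univ. Press, 2025.

\bibitem{Nyberg} K. Nyberg, ``Differentially uniform mappings for cryptography,'' in \emph{EUROCRYPT '93}, LNCS 765, Springer, 1994, pp. 55--64.

\bibitem{RL} A. Rojas-Le\'on, ``Finite monodromy of some families of exponential sums,'' \emph{J. Number Theory}, vol. 197, pp. 37--48, 2019.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}. Cambridge Univ. Press, 2006.

\bibitem{Var} Y. Varshavsky, ``A proof of a generalization of Deligne's conjecture,'' \emph{Electron. Res. Announc. Amer. Math. Soc.}, vol. 11, pp. 78--88, 2005; full account in \emph{Geom. Funct. Anal.}, vol. 17, pp. 271--319, 2007.

\bibitem{Wan} D. Wan, ``Partial zeta functions of algebraic varieties over finite fields,'' \emph{Finite Fields Appl.}, vol. 7, pp. 238--251, 2001.

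\bibitem{YXLHXL} H. Yan, Y. Xia, C. Li, T. Helleseth, M. Xiong, and J. Luo, ``The differential spectrum of the power mapping $x^{p^n-3}$,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, pp. 5535--5547, 2022.

\bibitem{Zieve} M. E. Zieve, ``Planar functions and perfect nonlinear monomials over finite fields,'' \emph{Des. Codes Cryptogr.}, vol. 75, pp. 71--80, 2015.

\end{thebibliography}

\end{document}
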